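\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\T}{\mathbb T^3}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\Dt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\Dw}{{\rm D}_{\mathbf w}}
\newcommand{\vu}{\mathbf u}\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}\newcommand{\vz}{\mathbf z}
\newcommand{\vV}{\mathbf V}\newcommand{\vW}{\mathbf W}
\newcommand{\vf}{\mathbf f}\newcommand{\vF}{\mathbf F}
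\newcommand{\vn}{\mathbf n}\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vs}{\boldsymbol\sigma}\newcommand{\vx}{\boldsymbol\xi}
\newcommand{\vp}{\boldsymbol\phi}\newcommand{\vze}{\boldsymbol\zeta}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fd}{\mathfrak d}\newcommand{\fq}{\mathfrak q}
\newcommand{\td}{\tilde d}\newcommand{\tG}{\tilde G}
\newcommand{\tr}{\tilde\varrho}\newcommand{\tR}{\tilde R}

\title{\bf Random stirring and weak--strong synchronization for a viscous
Baer--Nunziato system with pressure relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two immiscible compressible viscous fluids on the
three-dimensional torus, driven by a slow random stirring force, together with
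the one-velocity Baer--Nunziato system that serves as their averaged model. We
prove that every non-anticipating finite-energy weak solution, whatever its
initial interface, converges almost surely and exponentially fast to one
regular Baer--Nunziato solution, determined by the force and the two total
masses. The velocity and the phase densities converge in energy, and the phase
indicator converges in $H^{-1}$ to the volume fraction. The adiabatic exponents
$\gamma_\pm>3/2$, the density ratio, the bulk viscosities and the initial
energy are arbitrary, and vacuum is allowed. The averaged model is thus
obtained as the attractor of the sharp-interface dynamics, with no oscillations
assumed in the data. The proof couples a relative energy containing a corrector
to a contraction property of random shear flows.
\end{abstract}

\section{Introduction}

Averaged models of two-phase flow describe a mixture by the fraction of volume
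that each constituent occupies near a point. They are meant for flows whose
interface is too finely folded to be tracked, and their classical derivations
\cite{DP} start from this premise. In an experiment the fine structure is
usually absent at the beginning. Two fluids are put in a vessel and stirred,
and it is the motion that folds the interface. One would therefore like to know
that the flow enters the regime in which the averaged model is valid, and that
it stays there.

We study this question for the viscous one-velocity version of the
Baer--Nunziato model \cite{BN} considered by Chaudhuri, Pokorn\'y and Zatorska
\cite{CPZ}. With a body force $\vf$, it reads
\begin{subequations}\label{intro}
\begin{align}
 &\pt R+\Div(R\vu)=0,\qquad \pt Q+\Div(Q\vu)=0,\\
 &\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)
 +\nabla\big(\alpha p_++(1-\alpha)p_-\big)
 =\mu\Delta\vu+(\mu+\lambda)\nabla\Div\vu+\vf,\\
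 &\pt\alpha+\vu\cdot\nabla\alpha
 =\frac{\alpha(1-\alpha)}{\lambda+2\mu}\,(p_+-p_-).\label{intro-alpha}
\end{align}
\end{subequations}
Here $R=\alpha\vr_+$ and $Q=(1-\alpha)\vr_-$ are the partial masses,
$\vr=R+Q$, and $p_\pm$ is the pressure of the phase with density $\vr_\pm$.

If $\alpha$ takes only the values $0$ and $1$, the right-hand side of
\eqref{intro-alpha} vanishes. Then \eqref{intro} is the Navier--Stokes system
for two immiscible fluids separated by a sharp interface, without surface
tension. The same equations thus contain both levels of description. Nothing in
the unforced dynamics brings them together: every partition of the domain into
two fluids at rest at equal pressures is an equilibrium.

We show that under slow random stirring the two descriptions merge as
$t\to\infty$, at an exponential rate.

\medskip
\noindent\textbf{Relation to existing theories.}
Three lines of work are close to ours.

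The first is the derivation of \eqref{intro} by homogenization. It goes back to
the study of density oscillations by Serre \cite{Se} and Hillairet \cite{Hi},
and was developed in \cite{BHu,BH,BBL}. The most general three-dimensional
result known to us is due to Burtea and Zatorska \cite{BZ}. For
$\gamma_\pm\ge9/5$ they prove that sharp-interface finite-energy solutions with
finer and finer initial partitions converge, along a subsequence and on bounded
time intervals, to a weak solution of \eqref{intro}. In all these works the
small scale is placed in the initial data.

The second is stability theory. In \cite{CPZ}, dissipative measure-valued
solutions are shown to coincide with a regular solution that has the same data.
The proof augments the relative energy \cite{FJN} by $|\alpha-\beta|^2$, where
$\beta$ is the regular volume fraction. For a sharp interface and $0<\beta<1$
this term stays of order one forever, so it cannot detect the convergence we
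are after. Weak solutions for a single unforced fluid decay exponentially to
equilibrium \cite{PS}; for two fluids, the stability of the many measurable
equilibria is studied in \cite{VZ}.

The third is mixing by random flows. Almost sure exponential mixing of
\emph{passive} scalars is known for stochastic Navier--Stokes velocities
\cite{BBPS} and for random shear flows \cite{BCG}. Coti Zelati, Drivas and
Gvalani \cite{CDG} observed that for self-similar isotropic noise the
$\dot H^{-s}$ norms with $0<s<d/2$ decay in mean with no loss of derivatives.
General results of this type, for small $s$, are in \cite{BFP,ACF}. Luo, Tang
and Zhao \cite{LTZ} give a Fourier-space approach to transport noise, which
also covers a regularized two-dimensional Euler equation. In our problem the
noise acts only through the momentum equation. The transported quantity
determines the inertia and the compressibility of the medium, and the velocity
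is only in $L^2_tH^1_x$ and is not known to be unique.

\medskip
\noindent\textbf{Main results and novelty.}
The stirring field $\vs$ is built from $48$ explicit shear flows. At each step
one of them is drawn at random and applied with speed $\delta\ll1$.

Our first result, Theorem~\ref{t:main}, concerns all forces close to the Stokes
force $-\mu\Delta\vs$. For such a force the Baer--Nunziato system has a global
regular solution of uniform composition. Every non-anticipating weak solution
with the same total masses and momentum converges to it like $e^{-c\delta t}$,
where $c$ is an absolute constant. We call this \emph{weak--strong
synchronization}. Unlike weak--strong uniqueness, it requires no closeness of
the initial states.

Our second result, Theorem~\ref{t:general}, allows the regular solution to
perform motions of arbitrary amplitude during a small positive fraction of the
time. The limiting dynamics may then have pressure gaps of order one, and the
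relaxation law \eqref{intro-alpha} is fully active.

For immiscible fluids these theorems derive the Baer--Nunziato system from a
single sharp-interface solution (Corollary~\ref{c:sharp}). To our knowledge
this is the first derivation of the model in which the microstructure is
generated by the flow.

The proof rests on three observations. First, $\nabla\vu$ does not converge,
because the two fluids expand at different rates. After an explicit corrector
is subtracted from the velocity, however, the relative energy feels
$\alpha-\beta$ only through its $H^{-1}$ norm. Second, an error in the velocity
changes this norm by at most the square root of the relative dissipation, so no
Lagrangian flow is needed. Third, the exponent $s=1$ lies in the range
$0<s<d/2$ precisely when $d\ge3$, so random shears contract the same norm in
mean. At low speed the feedback between the first two effects is weaker than
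the contraction.

The idea behind the third observation comes from \cite{CDG}. The corrector is
an oscillating test function in the spirit of \cite{Ta}. We also use the
multiplier $\nabla\Delta^{-1}$ of Lions \cite{Li}, as in \cite{FP,PS}, and the
phasewise splitting of the dissipation from \cite{BZ}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s:form} puts the system in symmetric form and describes the
stirring. Section~\ref{s:main} contains the definitions and the results.
Regular solutions are constructed in Section~\ref{s:reg}. The relative energy
inequality is derived in Section~\ref{s:rel}, and the main theorems are proved
in Section~\ref{s:sync}.

\section{Formulation of the problem}\label{s:form}

Let $\T=(\mathbb R/2\pi\mathbb Z)^3$. The symbol $\int g$ denotes the mean of
$g$ over $\T$, and $\|\cdot\|_r$ is the corresponding $L^r$ norm. Sums without
a range are over $i\in\{+,-\}$. We fix
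\[
 \mu>0,\qquad \nu_i>0,\qquad p_i(y)=\pi_iy^{\gamma_i},\quad \pi_i>0,\quad
 \gamma_i>\tfrac32,
\]
and total masses $m_i>0$. We put $m=m_++m_-$, $\gamma=\min\gamma_i$ and
$H_i=p_i/(\gamma_i-1)$.

Write $\alpha_+=\alpha$, $\alpha_-=1-\alpha$, $R_i=\alpha_i\vr_i$ and
$\vr=\sum R_i$. We work with the system
\begin{subequations}\label{S}
\begin{align}
 &\pt R_i+\Div(R_i\vu)=0,\label{SR}\\
 &\pt\alpha_i+\Div(\alpha_i\vu)=\alpha_id_i,\label{Sa}\\
 &\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla G+\mu\curl\curl\vu=\vf,\label{Su}
\end{align}
\end{subequations}
where the expansion rates $d_i$ and the effective flux $G$ are defined by
\begin{equation}\label{closure}
 \nu_id_i=p_i(\vr_i)-G,\qquad \sum\alpha_id_i=\Div\vu.
\end{equation}
Eliminating $G$ turns \eqref{Sa} into
\begin{equation}\label{relax}
 \pt\alpha+\vu\cdot\nabla\alpha
 =\frac{\alpha(1-\alpha)}{(1-\alpha)\nu_++\alpha\nu_-}
 \big[p_+(\vr_+)-p_-(\vr_-)-(\nu_+-\nu_-)\Div\vu\big].
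\end{equation}
For $\nu_\pm=\lambda+2\mu$ we recover \eqref{intro}. In general \eqref{relax}
is the relaxation law of \cite{BH}, and for $\alpha\in\{0,1\}$ the system
describes two immiscible fluids with Lam\'e coefficients $\mu$ and
$\lambda_i=\nu_i-2\mu$. The energy and the dissipation are
\[
 E=\int\Big(\frac12\vr|\vu|^2+\sum\alpha_iH_i(\vr_i)\Big),\qquad
 D=\int\Big(\mu|\curl\vu|^2+\sum\nu_i\alpha_id_i^2\Big).
\]
For \eqref{intro}, $D$ is the sum of the viscous and the pressure-relaxation
dissipation of \cite{CPZ}. By Jensen's inequality,
$\|\nabla\vu\|_2^2\lesssim D$.

We now describe the stirring. Consider the twelve pairs of orthogonal vectors
\begin{equation}\label{pairs}
 (\vn,l)=(\ve_j,\ve_{j'}),\quad j\ne j',\qquad
 (\vn,l)=\Big(\frac{\ve_j\mp\ve_{j'}}{\sqrt6},\ \ve_j\pm\ve_{j'}\Big),
 \quad j<j'.
\end{equation}
Let $\Xi$ be the set of the $48$ shear fields $\pm\vn\cos(l\cdot x)$,
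$\pm\vn\sin(l\cdot x)$. We equip $H^{-1}(\T)$ with the norm
\[
 \|a\|_{-1}^2=\sum_{k\in\mathbb Z^3}K(k)|\hat a(k)|^2,\qquad
 K(k)=\frac1{k_0^2+|k|^2}.
\]

\begin{lemma}\label{l:shear}
There are absolute constants $k_0\ge1$, $s\in(0,1)$ and $c_*\in(0,\frac12)$
such that every $a\in L^2(\T)$ with zero mean satisfies
\[
 \frac1{48}\sum_{\vx\in\Xi}\|a\circ({\rm id}-s\vx)\|_{-1}
 \le(1-2c_*)\|a\|_{-1}.
\]
\end{lemma}

The proof is in Section~\ref{s:shear}. Fix these constants and a function
$\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int_0^1\chi=1$. Let
$\vx_0,\vx_1,\dots$ be independent and uniformly distributed in $\Xi$. For a
speed $\delta\in(0,1)$ set
\begin{equation}\label{sigma}
 \tau=\frac s\delta,\quad t_n=n\tau,\quad I_n=[t_n,t_{n+1}],\qquad
 \vs(t,x)=\delta\,\chi\Big(\frac{t-t_n}\tau\Big)\vx_n(x)\quad(t\in I_n).
\end{equation}
Small $\delta$ means laminar stirring, at low Reynolds and Mach numbers.

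A family of functions of $(t,x)$, indexed by the sequences $(\vx_n)$, is
\emph{non-anticipating} if, for each $n$, its restriction to $t<t_n$ depends
only on $\vx_0,\dots,\vx_{n-1}$. Since $\Xi$ is finite, no question of
measurability arises.

\section{Definitions and main results}\label{s:main}

All forces below are bounded and have zero spatial mean.

\subsection{Finite-energy weak solutions}

\begin{df}\label{d:weak}
A triple $(\alpha,\vr_\pm,\vu)$ with $0\le\alpha\le1$, $\vr_\pm\ge0$ and
$\vu\in L^2_{\rm loc}([0,\infty);H^1)$ is a \emph{weak solution with initial
energy at most $E_0$} if the following conditions hold.
\begin{itemize}
\item $E\in L^\infty_{\rm loc}[0,\infty)$, $D\in L^1_{\rm loc}[0,\infty)$, and
\eqref{S} holds in the sense of distributions.
\item For every $\Theta\in C^1[0,\infty)$ with compactly supported derivative,
\begin{equation}\label{ren}
 \pt\big(\alpha_i\Theta(\vr_i)\big)+\Div\big(\alpha_i\Theta(\vr_i)\vu\big)
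 =\alpha_i\big(\Theta(\vr_i)-\vr_i\Theta'(\vr_i)\big)d_i.
\end{equation}
\item $\operatorname{ess\,lim\,sup}_{t\to0}E(t)\le E_0$ and, in the sense of
distributions on $(0,\infty)$,
\begin{equation}\label{EI}
 \Dt E+D\le\int\vf\cdot\vu.
\end{equation}
\item $\int R_i=m_i$ and $\int\vr\vu=0$.
\end{itemize}
It is a \emph{sharp-interface solution} if $\alpha\in\{0,1\}$ almost
everywhere.
\end{df}

For a sharp-interface solution, \eqref{ren} amounts to the transport equation
for $\alpha$ and the usual renormalized continuity equations for $R_\pm$. By
\eqref{EI}, $E$ has a left-continuous representative of locally bounded
variation with no upward jumps. We always use this representative, and the
continuous representative of $t\mapsto\alpha(t)\in H^{-1}$.

\begin{rmk}[Existence]
For \eqref{intro} with $\gamma_\pm\ge9/5$, global sharp-interface solutions are
obtained in \cite{BZ} from Wen's theorem \cite{Wen}, and \cite{BZ} also
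constructs solutions with $0\le\alpha\le1$. Those papers treat no-slip walls
and $\vf=0$. We do not repeat the constructions in the periodic forced setting,
and no proof below uses them: our theorems apply to any solution in the sense
of Definition~\ref{d:weak}. A construction that starts from finite-energy
states gives non-anticipating families by restarting at the times $t_n$.
\end{rmk}

\subsection{Global regular solutions}

A \emph{regular solution} $(\beta,r_\pm,\vw)$ is a classical solution of
\eqref{S} with $0<\beta<1$, $r_i>0$, total masses $m_i$ and zero total
momentum. We write $\beta_+=\beta$, $\beta_-=1-\beta$, $q_i=p_i(r_i)$ and
$\Dw=\pt+\vw\cdot\nabla$. The quantities $\tR_i,\tr,\td_i,\tG$ are defined as
before, so that
\begin{equation}\label{regeq}
 \Dw r_i=-r_i\td_i,\qquad \tr\,\Dw\vw+\nabla\tG+\mu\curl\curl\vw=\vf.
\end{equation}
The distance of a regular solution from pure stirring is measured by
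\[
 \fd(t;\vs)=\|\vw-\vs\|_{C^5}+\|\Dw\vw\|_{C^5}+\|\nabla\beta\|_{C^5}
 +\sum\big(\|\nabla r_i\|_{C^5}+\|\td_i\|_{C^5}+\|\pt\td_i\|_{C^5}\big),
\]
where the norms are spatial. The \emph{uniform equilibrium} is the unique
constant state $(\bar\beta,\bar r_\pm,0)$ with
$p_+(\bar r_+)=p_-(\bar r_-)=:\bar p$ and $\bar\beta_i\bar r_i=m_i$.

\begin{prop}\label{p:small}
There are $\eta_1,C_1>0$ with the following property. Let
$\delta,\eta'\in(0,\eta_1]$, and let $\vf\in C([0,\infty);H^{10})$ satisfy
$\|\vf+\mu\Delta\vs\|_{H^{10}}\le\eta'\delta$ for all $t$. Then the regular
solution starting from the uniform equilibrium is global, it has uniform
composition $\tR_i=m_i\tr/m$, and
\[
 \|\beta-\bar\beta\|_\infty+\sum\|r_i-\bar r_i\|_\infty+\fd(t;\vs)
 \le C_1(\eta'+\delta)\delta.
\]
It is non-anticipating if $\vf$ is.
\end{prop}

We also consider regular solutions of large amplitude. Given $M\ge1$, $\eta>0$
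and a deterministic set $\cN$ of \emph{exceptional steps}, we assume that for
every sequence $(\vx_n)$
\begin{align}
 &M^{-1}\le r_i\le M,\qquad \|\vf\|_\infty\le M,\qquad \fd(t;0)\le M
 &&\text{for all }t\ge0,\tag{H1}\label{H1}\\
 &\fd(t;\vs)\le\eta\delta&&\text{for }t\in I_n,\ n\notin\cN.\tag{H2}\label{H2}
\end{align}
Any smooth motion may be performed in the exceptional steps.

\begin{prop}\label{p:large}
Let $(\vr^\flat,\vw^\flat)$ be a smooth solution of the continuity equation on
$\mathbb R\times\T$ with $\vr^\flat>0$ and $\int\vr^\flat\vw^\flat=0$, equal to
$(m,0)$ for $t\notin(0,1)$. There is $M$ with the following property. For every
$\eta>0$, all sufficiently small $\delta$ and every $\cN$, there are a
non-anticipating force and a non-anticipating regular solution satisfying
\eqref{H1}, \eqref{H2} and
\[
 (\tr,\vw)(t)=(\vr^\flat,\vw^\flat)(t-t_n)\qquad\text{for }t\in I_n,\ n\in\cN.
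\]
\end{prop}

\subsection{Weak--strong synchronization principle}

Given a weak and a regular solution with the same force, put
\[
 e_i=\alpha_i\big(H_i(\vr_i)-H_i'(r_i)(\vr_i-r_i)-H_i(r_i)\big),\qquad
 D_i=d_i-\td_i,
\]
\[
 \cD=\int\Big(\mu|\curl(\vu-\vw)|^2+\sum\nu_i\alpha_iD_i^2\Big).
\]
We measure the distance between the two solutions by
\[
 \operatorname{dist}(t)^2=\|\alpha-\beta\|_{-1}^2
 +\int\Big(\vr|\vu-\vw|^2+\sum e_i\Big)+\int_t^\infty\cD\,{\rm d}t'.
\]

\begin{thm}\label{t:main}
There are an absolute constant $c>0$ and numbers $\eta_*,\delta_*>0$, depending
only on $\mu,\nu_\pm,p_\pm,m_\pm$, for which the following holds. Let
$0<\delta\le\delta_*$, and let $\vf\in C([0,\infty);H^{10})$ be a
non-anticipating force with
\[
 \|\vf(t)+\mu\Delta\vs(t)\|_{H^{10}}\le\eta_*\delta\qquad(t\ge0).
\]
Let $(\beta,r_\pm,\vw)$ be the regular solution of Proposition~\ref{p:small}.
Then, for every $E_0$ and every non-anticipating family of weak solutions with
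initial energy at most $E_0$,
\begin{equation}\label{decay}
 \operatorname{dist}(t)\le Z\,e^{-c\delta t}\quad\text{for a.e. }t>0,
 \qquad\mathbb E Z<\infty.
\end{equation}
The bound on $\mathbb EZ$ depends on the weak solutions only through $E_0$.
\end{thm}

\begin{thm}\label{t:general}
For every $M\ge1$ there is $\eta\in(0,1)$, and for every $\delta\in(0,\eta^2]$
there is $\theta>0$, with the following property. Suppose that
\[
 \#\big(\cN\cap[0,n)\big)\le\theta n+n_0\qquad\text{for all }n
 \text{ and some }n_0.
\]
Let a non-anticipating force and a non-anticipating regular solution satisfy
\eqref{H1} and \eqref{H2}. Then \eqref{decay} holds for every $E_0$ and every
non-anticipating family of weak solutions with initial energy at most $E_0$.
\end{thm}

\begin{cor}\label{c:sharp}
In the setting of Theorem~\ref{t:main}, let the weak solutions be
sharp-interface solutions. Then, almost surely, for $\Theta$ as in \eqref{ren}
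and a.e.\ $t$,
\[
 \|R_i-\tR_i\|_{-1}+\|\alpha_i\Theta(\vr_i)-\beta_i\Theta(r_i)\|_{-1}
 \le C_\Theta Z e^{-c\delta t}.
\]
Moreover, the perimeter of $\{\alpha(t)=1\}$ is at least
$C^{-1}Z^{-1}e^{c\delta t}$ for all large $t$.
\end{cor}

Thus the local distribution of $(\alpha,R_+,R_-)$ approaches the two-point
Young measure $\beta\delta_{(1,r_+,0)}+(1-\beta)\delta_{(0,0,r_-)}$, whose
weights and atoms obey the Baer--Nunziato system.

\begin{rmk}[Scope]
The weak solutions may be arbitrarily large, but the stirring must be slow for
most of the time, and it acts per unit volume. We also use periodicity, the
equality of the shear viscosities, and $\gamma_\pm>3/2$. We do not know how to
remove these restrictions. In particular, the results do not cover the whole
range $\gamma_\pm>1$ of \cite{CPZ}, where concentration defects may be present.
\end{rmk}

\section{Construction of regular solutions}\label{s:reg}

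\subsection{Proof of Proposition \ref{p:small}}

We use the energy method of \cite{MN}. The unknowns are
$y_i=\log(r_i/\bar r_i)$ and $\vW=\vw-\vs$. Set
\begin{equation}\label{comp}
 \tr=\frac m{\sum\bar\beta_je^{-y_j}},\qquad
 \beta_i=\frac{\tr}m\,\bar\beta_ie^{-y_i},
\end{equation}
so that $\tR_i=m_i\tr/m$. If \eqref{regeq} and \eqref{closure} hold, then
$\Dw\tr=-\tr\Div\vw$ and $\Dw\beta_i=\beta_i(\td_i-\Div\vw)$. Hence it suffices
to solve \eqref{regeq}. This is a pair of transport equations coupled to a
strongly parabolic system. By the standard local theory \cite{Ka}, it has a
unique solution $(y,\vW)\in C_tH^{10}$, with $\vW\in L^2_tH^{11}$, which
continues as long as its $H^{10}$ norm is small. Uniqueness gives
non-anticipation.

Let $Y=\|(y,\vW)\|_{H^{10}}\le1$ and $Y_1=\|y\|_{H^{10}}+\|\vW\|_{H^{11}}$.
Define $g_i$ and $\Gamma$ by the linearization of \eqref{closure}:
\[
 \nu_ig_i=\gamma_i\bar p\,y_i-\Gamma,\qquad \sum\bar\beta_ig_i=\Div\vW.
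\]
We have $\Div\vs=0$, $\vs\cdot\nabla\vs=0$ and
$\|\pt\vs\|_{H^{10}}\lesssim\delta^2$. Therefore
\[
 \pt y_i+\vw\cdot\nabla y_i+g_i=h_i,\qquad
 m\pt\vW+\nabla\Gamma+\mu\curl\curl\vW=\mathbf h,
\]
where the product and composition estimates in $H^9$ and $H^{10}$ give
\[
 \|h_i\|_{H^{10}}\lesssim YY_1,\qquad
 \|\mathbf h\|_{H^9}\lesssim(Y+\delta)Y_1+\varkappa,\qquad
 \varkappa:=(\eta'+\delta)\delta.
\]
Put $b=\sum\bar\beta_iy_i$. By \eqref{comp}, conservation of mass and momentum
yields $|\int b|+|\int\vW|\lesssim Y(Y+\delta)$.

In the rest of this proof, unmarked norms and scalar products are those of
$H^{10}$. We have
$|(\vw\cdot\nabla y_i,y_i)|\lesssim(Y+\delta)Y^2$. With
$\mathcal R=(Y+\delta)Y_1^2+\varkappa Y_1$ we obtain
\[
 \frac12\Dt\Big(m\|\vW\|^2+\bar p\sum\bar\beta_i\gamma_i\|y_i\|^2\Big)
 +\mu\|\curl\vW\|^2+\sum\bar\beta_i\nu_i\|g_i\|^2\lesssim\mathcal R.
\]
The dissipation here controls $\|\nabla\vW\|^2$. Next,
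$\pt b=-\Div\vW-\vw\cdot\nabla b+\sum\bar\beta_ih_i$ and
$(\Gamma,b)=\sum\bar\beta_i(\gamma_i\bar p\,y_i-\nu_ig_i,y_i)$. Hence, for some
$c_1>0$,
\[
 m\Dt(\vW,\nabla\Delta^{-1}b)
 \ge c_1\|y\|^2-C\Big(\|\nabla\vW\|^2+\sum\|g_i\|^2+\mathcal R\Big).
\]
Subtract a small multiple of this inequality from the previous one. We get a
functional $\mathcal Y\asymp Y^2$ with $\mathcal Y(0)=0$ and
\[
 \Dt\mathcal Y+c_2Y_1^2\lesssim(Y+\delta)Y_1^2+\varkappa^2,\qquad c_2>0.
\]
If $\eta_1$ is small, a continuity argument gives $Y\lesssim\varkappa$ for all
time. The equations then bound $\pt\vw$ in $H^8$ and $\pt\td_i$ in $H^7$ by
$C\varkappa$. Since $H^7\subset C^5$, the proposition follows. \qed

\subsection{Proof of Proposition \ref{p:large}}

Let $\tau\ge2$. Define $(\tr,\vw)$ as prescribed on the exceptional steps, and
as $(m,\vs)$ on the others. Put $\tR_i=m_i\tr/m$. Solve the ordinary
differential equation \eqref{relax} for $\beta$ along the flow of $\vw$, with
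$r_i=\tR_i/\beta_i$ and $\beta(0)=\bar\beta$. Finally, define $\vf$ by
\eqref{regeq}. It has zero mean because $\int\tr\vw=0$.

Since $q_i\to\infty$ as $\beta_i\to0$, the function $\beta$ stays in a fixed
compact subset of $(0,1)$. Outside the intervals $[t_n,t_n+1]$, $n\in\cN$, the
equation is autonomous, and $\bar\beta$ is its only equilibrium in $(0,1)$. It
is linearly stable, because $q_+-q_-$ has a negative derivative in $\beta$. In
Lagrangian coordinates, $\|\beta-\bar\beta\|_{C^6}$ therefore decays there like
$e^{-c_3t}$, with $c_3>0$, uniformly on bounded sets.

On a single step, the flow map and its inverse have derivatives bounded
independently of $\delta$. For large $\tau$, induction on $n$ now gives
$\|\beta(t_n)-\bar\beta\|_{C^6}\le e^{-c_3\tau/2}$. It also gives \eqref{H1},
with $M$ independent of $\delta$. On a non-exceptional step we get
$\fd(t;\vs)\lesssim e^{-c_3\tau/2}+\delta^2$, which implies \eqref{H2} for
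small $\delta$. \qed

\section{Derivation of the relative energy inequality}\label{s:rel}

\subsection{Preliminaries}

Let $\cB g=\nabla\Delta^{-1}(g-\int g)$. Put $\fq=2\gamma/(\gamma-1)$, and note
that $\fq<6$. For a vector field $\vze$ and a function $b$, define
\[
 \cC(\vze,b)=(\vze\cdot\nabla)\cB b-\cB\Div(b\vze).
\]

\begin{lemma}\label{l:comm}
The following estimates hold:
\begin{align}
 \|\cC(\vze,b)\|_\fq&\lesssim\|\nabla\vze\|_2\|b\|_\infty,&
 \|\cC(\vze,b)\|_\infty&\lesssim\|\vze\|_{C^{1/2}}\|b\|_\infty,\label{C1}\\
 \|\cC(\vze,b)\|_{3/2}&\lesssim\|\vze\|_2\|b\|_\infty,&
 \|\cC(\vze,b)\|_2&\lesssim\|\vze\|_\infty\|b\|_2,\label{C2}\\
 \|\cC(\vze,b)\|_2&\lesssim\|\vze\|_{C^5}\|b\|_{-1},&
 |(\Div(b\vze),b)_{-1}|&\lesssim\|\vze\|_{C^5}\|b\|_{-1}^2.\label{C3}
\end{align}
\end{lemma}

\begin{proof}
Adding a constant to $\vze$ does not change $\cC(\vze,b)$. The first bound in
\eqref{C1} and both bounds in \eqref{C2} thus follow from the H\"older,
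Sobolev and Calder\'on--Zygmund inequalities. For the second bound in
\eqref{C1}, write $\cC=\sum_j[\zeta_j,\partial_j\cB]b$. The kernel of this
operator is bounded by $C|x-y|^{-3}|\vze(x)-\vze(y)|$.

For \eqref{C3}, expand $\vze$ in a Fourier series. When $k$ is replaced by
$k+l$, the symbol of $\partial_j\cB$ changes by
$O(\langle l\rangle/\langle k\rangle)$. This gives the first bound. Since
$\partial_jK$ is skew-adjoint,
\[
 (\Div(b\vze),b)_{-1}=-\frac12\sum_j\int b\,[\zeta_j,\partial_jK]b.
\]
The symbol of $\partial_jK$ changes by
$O(\langle l\rangle^2/\langle k\rangle^2)$. So the commutator maps $H^{-1}$ to
$H^1$ with norm at most
$C\sum_l\langle l\rangle^3|\hat\vze(l)|\lesssim\|\vze\|_{C^5}$.
\end{proof}

\begin{lemma}\label{l:mult}
Consider a weak solution. Let $b$ be bounded, and suppose that
$\pt b+\Div(b\vu)=h\in L^2_{\rm loc}$. Put $\vp=\cB b$ and
\begin{equation}\label{phidot}
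 \dot\vp:=(\pt+\vu\cdot\nabla)\vp=\cB h+\cC(\vu,b).
\end{equation}
Then
\begin{equation}\label{mult1}
 \Dt\int\vr\vu\cdot\vp=\int\vr\vu\cdot\dot\vp+\int G\Big(b-\int b\Big)
 +\int\vf\cdot\vp,\qquad
 \Dt\int\frac{\vr|\vp|^2}2=\int\vr\vp\cdot\dot\vp.
\end{equation}
Given a regular solution with the same force, put $\vv=\vu-\vw$ and
\[
 \vF=(\vr-\tr)\Dw\vw+\vr(\vv\cdot\nabla)\vw.
\]
Then
\begin{equation}\label{mult2}
 \Dt\int\vr\vv\cdot\vp=\int\vr\vv\cdot\dot\vp+\int(G-\tG)\Big(b-\int b\Big)
 -\int\vF\cdot\vp.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vp^\iota$ be a spatial mollification of $\vp$. Test \eqref{Su} with
$\vp^\iota$, and \eqref{SR} with $|\vp^\iota|^2/2$ and $\vw\cdot\vp^\iota$.
Locally in time we have
\[
 \vp\in L^\infty W^{1,r}\ \ (r<\infty),\qquad \pt\vp\in L^2L^6,\qquad
 \vr\vu\in L^\infty L^{6/5},\qquad G\in L^1L^1.
\]
Since $\gamma>3/2$, also $\vr|\vu|^2\in L^1L^{r_0}$ for some $r_0>1$. Finally,
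$\Div\vp^\iota\to b-\int b$ boundedly and almost everywhere. We may therefore
let $\iota\to0$. As $\curl\vp=0$, this gives \eqref{mult1} and
\[
 \Dt\int\vr\vw\cdot\vp=\int\vr\vw\cdot\dot\vp
 +\int\vr\big(\Dw\vw+(\vv\cdot\nabla)\vw\big)\cdot\vp.
\]
Subtract this from the first identity in \eqref{mult1}, and express $\vf$ by
\eqref{regeq}.
\end{proof}

For $\ell>0$, let $T_\ell$ be a concave $C^1$ function which equals the
identity on $[0,\ell]$ and is constant on $[2\ell,\infty)$.

\subsection{An ultimate bound on the energy}

The argument of this subsection follows \cite{FP}.

\begin{lemma}\label{l:absorb}
If $\|\vf\|_\infty\le M$, then $E(t)\le C$ for $t\ge E_0+1$, where $C$ does not
depend on $E_0$.
\end{lemma}

\begin{proof}
Since $\vf$ has zero mean, \eqref{EI} gives $\Dt E+\frac12D\le C$. Set
$E(0)=E_0$. Suppose that $E(t+1)>E(t)-1$, and put $J=(t,t+1)$ and
$\bar E=1+E(t)$. Then $\int_JD\le C$ and $|E-\bar E|\le C$ on $J$. In
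particular $\|\vr\|_\gamma\lesssim\bar E^{1/\gamma}$ there. As $\int\vr\vu=0$,
\[
 \int_J\int\vr|\vu|^2\le\int_J\int\vr\Big|\vu-\int\vu\Big|^2
 \lesssim\bar E^{1/\gamma}.
\]
Let $T=T_{m+1}$ and $b=\sum\alpha_iT(\vr_i)$. Then $\int b\le m$, so
\[
 \sum\alpha_ip_i(\vr_i)-C\le\sum\alpha_ip_i(\vr_i)\Big(T(\vr_i)-\int b\Big)
 =G\Big(b-\int b\Big)+\sum\nu_i\alpha_id_i\Big(T(\vr_i)-\int b\Big).
\]
By \eqref{ren}, Lemma~\ref{l:mult} applies with $\|h\|_2\lesssim\sqrt D$. By
\eqref{C1}, $\|\dot\vp\|_\fq\lesssim\sqrt D$. Moreover $\vp$ is bounded and
\[
 \Big|\int\vr\vu\cdot\dot\vp\Big|
 \le\|\sqrt\vr\,\vu\|_2\|\vr\|_\gamma^{1/2}\|\dot\vp\|_\fq.
\]
So \eqref{mult1} yields
$\int_J\int\sum\alpha_ip_i(\vr_i)\lesssim\bar E^{\frac12+\frac1{2\gamma}}$.
Altogether $\bar E\lesssim\bar E^{\frac12+\frac1{2\gamma}}$, whence
$\bar E\le C$. We have shown that $E(t+1)\le\max\{E(t)-1,C\}$ for all $t\ge0$.
The lemma follows by iteration.
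\end{proof}

\subsection{Relative energy with a corrector}

Fix a weak and a regular solution with the same force, and put
\[
 a=\alpha-\beta,\qquad \kappa=\td_+-\td_-,\qquad \vv=\vu-\vw.
\]
By \eqref{closure},
\begin{equation}\label{alg}
 \Div\vv=\sum\alpha_iD_i+\kappa a,\qquad p_i(\vr_i)-q_i=G-\tG+\nu_iD_i.
\end{equation}
Subtracting the two equations \eqref{Sa} for the phase $+$, we get
$\pt a+\Div(a\vu)=\alpha d_+-\beta\td_+-\Div(\beta\vv)$. In view of
\eqref{alg}, this is
\begin{equation}\label{aeq}
 \pt a+\Div(a\vu)=h_a:=a(\td_+-\beta\kappa)-\vv\cdot\nabla\beta
 +\beta_-\alpha_+D_+-\beta_+\alpha_-D_-.
\end{equation}

The term $\kappa a$ in \eqref{alg} does not become small in $L^2$. We remove it
by the corrector $\vz$, and define the relative energy $\cE$ as follows:
\[
 \vz=\cB(\kappa a),\qquad \vV=\vv-\vz,\qquad P=\int\sum e_i,\qquad
 \cE=\frac12\int\vr|\vV|^2+P.
\]
Lemma~\ref{l:mult} applies to $b=\kappa a$, with
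\begin{equation}\label{hz}
 h=\kappa h_a+a(\Dw\kappa+\vv\cdot\nabla\kappa).
\end{equation}

\begin{lemma}\label{l:REI}
In the sense of distributions, $\Dt\cE+\cD\le J_1+\dots+J_5$, where
\begin{gather*}
 J_1=-\int\vF\cdot\vV,\qquad J_2=-\int\vr\vV\cdot\dot\vz,\qquad
 J_3=-\sum\int\alpha_i\Big(\frac{\vr_i}{r_i}-1\Big)\vv\cdot\nabla q_i,\\
 J_4=-\sum(\gamma_i-1)\int e_i\td_i,\qquad
 J_5=\Big(\int(G-\tG)\Big)\Big(\int\kappa a\Big).
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1.} Test \eqref{Su} with $\vw$ and \eqref{SR} with $|\vw|^2/2$.
Combine the results with \eqref{EI}, and compute $\int\vf\cdot\vv$ from
\eqref{regeq}. This gives
\begin{multline*}
 \Dt\int\Big(\frac12\vr|\vv|^2+\sum\alpha_iH_i(\vr_i)\Big)
 +\int\Big(\mu|\curl\vv|^2+\sum\nu_i\alpha_id_i^2\Big)\\
 \le-\int\vF\cdot\vv-\int(G-\tG)\Div\vw-\int\tG\Div\vu.
\end{multline*}

\emph{Step 2.} We have $e_i=\alpha_iH_i(\vr_i)-R_iH_i'(r_i)+\alpha_iq_i$. Test
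\eqref{SR} with $H_i'(r_i)$ and \eqref{Sa} with $q_i$. Since
${\rm d}H_i'(r_i)={\rm d}q_i/r_i$ and $\Dw q_i=-\gamma_iq_i\td_i$, we obtain
\[
 \Dt\int\big(\alpha_iq_i-R_iH_i'(r_i)\big)
 =\int\alpha_i\Big(\frac{\vr_i}{r_i}-1\Big)
 \big(\gamma_iq_i\td_i-\vv\cdot\nabla q_i\big)+\int\alpha_iq_id_i.
\]

\emph{Step 3.} By \eqref{alg} and \eqref{closure},
\begin{gather*}
 \alpha_i\gamma_iq_i\Big(\frac{\vr_i}{r_i}-1\Big)
 =\alpha_i(G-\tG+\nu_iD_i)-(\gamma_i-1)e_i,\\
 \Div\vw=\sum\alpha_i\td_i-\kappa a,\qquad
 \sum\alpha_iq_id_i-\tG\Div\vu=\sum\nu_i\alpha_i\td_id_i.
\end{gather*}
Also $d_i^2-\td_id_i-D_i\td_i=D_i^2$. Adding Steps 1 and 2 therefore yields
\[
 \Dt\Big(\frac12\int\vr|\vv|^2+P\Big)+\cD
 \le-\int\vF\cdot\vv+J_3+J_4+\int(G-\tG)\kappa a.
\]

\emph{Step 4.} Take $\vp=\vz$ in Lemma~\ref{l:mult}. Subtract \eqref{mult2}
from the last inequality, and add the second identity in \eqref{mult1}. The
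term $\int(G-\tG)\kappa a$ is replaced by $J_5$, and the claim follows.
\end{proof}

Note that $\cE-E$ is continuous in time. Hence $\cE$ is also left-continuous
and has no upward jumps.

\section{The weak--strong synchronization principle}\label{s:sync}

We assume \eqref{H1} and \eqref{H2}, and consider only times $t\ge E_0+1$.
Implicit constants may depend on $M$ and on the parameters of the system, but
not on $\eta$, $\delta$ or $E_0$. Put
\[
 A=\|a\|_{-1},\qquad L=\cE+A^2.
\]
By Lemma~\ref{l:absorb}, $\|\vr\|_\gamma+L\lesssim1$. On a step $I_n$ we treat
two cases at once.
\begin{itemize}
\item[(S)] $n\notin\cN$, $\vs$ is given by \eqref{sigma}, $\ep=\eta\delta$ and
$\delta\le\eta^2<1$.
\item[(G)] $n$ is arbitrary, $\vs$ is replaced by $0$, and $\ep=M$.
\end{itemize}
In both cases $\fd(t;\vs)\le\ep$. Let $\Lambda=\ep+\sup_t\|\vs\|_{C^5}$. Then
$\ep\le\Lambda\lesssim1$ and $\|\vw\|_{C^5}\le\Lambda$. In case (S),
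$\Lambda\lesssim\delta$.

\subsection{Estimates of the remainder}

We have $e_i\asymp\alpha_i(\vr_i-r_i)^2$ where $\vr_i\le2M$, and
$e_i\asymp\alpha_i\vr_i^{\gamma_i}$ elsewhere. With $e=\sum e_i$, it follows
that
\begin{equation}\label{point}
 \alpha_i|\vr_i-r_i|\lesssim e^{1/2}+e^{2/3},\qquad
 \alpha_i|p_i(\vr_i)-q_i|\lesssim e^{1/2}+e,\qquad \vr\lesssim1+e^{2/3}.
\end{equation}
Now $R_\pm-\tR_\pm=\alpha_\pm(\vr_\pm-r_\pm)\pm ar_\pm$ and $P\lesssim1$.
Together with \eqref{alg}, this gives
\begin{equation}\label{dens}
 \|\alpha_i(\vr_i-r_i)\|_{3/2}\lesssim\sqrt P,\qquad
 \|R_i-\tR_i\|_{-1}\lesssim\sqrt L,\qquad
 \Big|\int(G-\tG)\Big|\lesssim\sqrt P+\sqrt\cD.
\end{equation}
Moreover, for any function $g$,
\begin{equation}\label{weight}
 \|\sqrt\vr\,g\|_2\lesssim\min\big\{\|g\|_\fq,\ \|g\|_2+\sqrt P\|g\|_\infty\big\},
 \qquad \|\vr g\|_{6/5}\lesssim\|g\|_{3/2}+\sqrt P\|g\|_\infty.
\end{equation}
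Since $|a|\le1$ and $\|\kappa\|_{C^1}\lesssim\ep$, the corrector satisfies
\begin{equation}\label{zest}
 \|\vz\|_2\lesssim\ep A,\qquad\|\vz\|_{C^{1/2}}\lesssim\ep,\qquad
 \|\sqrt\vr\,\vz\|_2\lesssim\ep\sqrt L.
\end{equation}

Next, $\curl\vV=\curl\vv$, and by \eqref{alg}, $\Div\vV$ is the mean-free part
of $\sum\alpha_iD_i$. Hence $\|\nabla\vV\|_2\lesssim\sqrt\cD$. To control the
mean of $\vV$, put
\[
 \vc(t)=-\frac1m\int(\vr-\tr)\vs.
\]
Both total momenta vanish, so $\int\vr\vv=-\int(\vr-\tr)\vw$ and
\[
 m\Big(\int\vV-\vc\Big)=-\int(\vr-\tr)(\vw-\vs)-\int\vr\vz
 -\int\vr\Big(\vV-\int\vV\Big).
\]
Since $|\vc|\lesssim\Lambda\sqrt L$, we conclude that
\begin{equation}\label{Vest}
 \|\vV-\vc\|_{H^1}\lesssim\sqrt\cD+\ep\sqrt L,\qquad
 \|\vV\|_{H^1}+\|\vv\|_2+\|\sqrt\vr\,\vv\|_2\lesssim\sqrt\cD+\Lambda\sqrt L.
\end{equation}
We also have $\|\sqrt\vr\,\vv\|_2\lesssim\sqrt\cE+\ep\sqrt L$, and therefore
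\begin{equation}\label{Fest}
 \|\vF\|_{-1}\lesssim\ep\sqrt L+\Lambda\sqrt\cE.
\end{equation}

\begin{lemma}\label{l:rem}
In cases {\rm(S)} and {\rm(G)},
\[
 \Dt\cE+\frac12\cD\lesssim\Lambda\cE+\ep\Lambda A^2+(\ep+\Lambda^2)A\sqrt\cE.
\]
\end{lemma}

\begin{proof}
Write $S=\sqrt\cD+\Lambda\sqrt L$.

\emph{Estimate of $J_1$.} By \eqref{Vest} and \eqref{Fest},
$|J_1|\lesssim(\ep\sqrt L+\Lambda\sqrt\cE)S$.

\emph{Estimate of $J_2$.} By \eqref{aeq}, the function $h$ in \eqref{hz} has
the form $h=a\zeta_0+\vv\cdot\vze_1+h_2$, where
\[
 \|\zeta_0\|_{C^1}+\|\vze_1\|_\infty\lesssim\ep,\qquad
 \|h_2\|_2\lesssim\ep\sqrt\cD.
\]
Insert $\vu=\vw+\vz+\vV$ in \eqref{phidot}. Then $\dot\vz=\vz_1+\vz_2$, with
\[
 \vz_1=\cB(a\zeta_0+\vz\cdot\vze_1)+\cC(\vw,\kappa a)+\cC(\vz,\kappa a),\qquad
 \vz_2=\cB(\vV\cdot\vze_1+h_2)+\cC(\vV,\kappa a).
\]
Lemma~\ref{l:comm} and \eqref{zest} give
\[
 \|\vz_1\|_\infty\lesssim\ep,\qquad\|\vz_1\|_{3/2}\lesssim\ep A,\qquad
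 \|\vz_2\|_\fq\lesssim\ep S.
\]
Here we used \eqref{C3} for $\cC(\vw,\kappa a)$ and \eqref{C2} for
$\cC(\vz,\kappa a)$. By \eqref{weight},
\[
 |J_2|\le\|\vV\|_6\|\vr\vz_1\|_{6/5}
 +\|\sqrt\vr\,\vV\|_2\|\sqrt\vr\,\vz_2\|_2\lesssim\ep\sqrt L\,S.
\]

\emph{Estimate of $J_3$.} We have $|\nabla q_i|\lesssim\ep$ and
$e^{2/3}\le e^{1/2}+e$. Splitting $\vv=\vV+\vz$ and using \eqref{point} and
\eqref{dens}, we get
\[
 |J_3|\lesssim\ep\big(\sqrt P\|\vV\|_3+\sqrt P\|\vz\|_2+P\|\vz\|_\infty\big)
 \lesssim\ep\sqrt L\,S.
\]

\emph{Estimate of $J_4$ and $J_5$.} Clearly $|J_4|\lesssim\ep\cE$. By
\eqref{dens}, $|J_5|\lesssim\ep A(\sqrt\cE+\sqrt\cD)$.

Summing these bounds and using Young's inequality for the terms that contain
$\sqrt\cD$ proves the lemma.
\end{proof}

\subsection{Damping of the relative energy}

\begin{lemma}\label{l:damp}
There are $c_4>0$ and an absolutely continuous function $\cM(t)$ such that, in
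cases {\rm(S)} and {\rm(G)},
\[
 |\cM|\lesssim\cE+\ep^2A^2,\qquad c_4\cE\le\Dt\cM+C(\cD+\Lambda^2L).
\]
\end{lemma}

\begin{proof}
Let $T=T_\ell$, with $\ell\ge2M$ to be chosen, and put
\[
 b_i=\frac{T(\vr_i)}{r_i}-1,\qquad b=\sum\alpha_ib_i,\qquad\vp=\cB b,\qquad
 \cM=\int\vr\vv\cdot\vp.
\]
If $\vr_i\le2M$, then $b_i=\vr_i/r_i-1$. Otherwise $b_i\ge1$ and
$q_i\le p_i(\vr_i)/2$. Hence, with $c_5>0$ independent of $\ell$, and using
\eqref{alg},
\begin{equation}\label{coerc}
 c_5P\le\int\sum\alpha_i\big(p_i(\vr_i)-q_i\big)b_i
 =\int(G-\tG)b+\sum\nu_i\int\alpha_iD_ib_i.
\end{equation}

We first consider the mean of $b$. Since $\sum\tR_i/r_i=1$,
\[
 \int b=\sum\int\frac{R_i-\tR_i}{r_i}
 -\sum\int\frac{\alpha_i(\vr_i-T(\vr_i))}{r_i}.
\]
The functions $R_i-\tR_i$ have zero mean, so the first sum is $O(\ep\sqrt L)$
by \eqref{dens}. The second is $O(\ell^{-1/2}P)$ uniformly in $\ell$, because
$\vr_i\le\ell^{-1/2}\vr_i^{3/2}$ where $\vr_i\ge\ell$. By \eqref{dens} and
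$P\lesssim1$, we can fix $\ell$ so that
\begin{equation}\label{means}
 \Big|\int b\Big|\,\Big|\int(G-\tG)\Big|\le\frac{c_5}4P+C(\cD+\ep^2L).
\end{equation}

With $\ell$ fixed, $b$ is bounded and $\alpha_ib_i^2\lesssim e_i$. So
$\|b\|_2+\|\vp\|_{H^1}\lesssim\sqrt P$, which gives the bound on $|\cM|$. Put
$\vartheta_i=(T(\vr_i)-\vr_iT'(\vr_i))/r_i$. This function is bounded and
vanishes where $\vr_i\le\ell$. By \eqref{ren} and \eqref{regeq},
\[
 \pt b+\Div(b\vu)=h=\sum\alpha_i\Big[(\vartheta_i-1)D_i+(\vartheta_i+b_i)\td_i
 -\frac{T(\vr_i)}{r_i^2}\,\vv\cdot\nabla r_i\Big].
\]
Thus $\|h\|_2\lesssim\sqrt\cD+\ep\sqrt L$. In
$\dot\vp=\cB h+\cC(\vV,b)+\cC(\vw+\vz,b)$, the first two terms are
$O(\sqrt\cD+\ep\sqrt L)$ in $L^\fq$. The third is $O(\Lambda)$ in $L^\infty$
and $O(\Lambda\sqrt P)$ in $L^2$. By \eqref{weight}, \eqref{Vest} and
\eqref{Fest},
\[
 \Big|\int\vr\vv\cdot\dot\vp\Big|\lesssim\cD+\Lambda^2L,\qquad
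 \Big|\int\vF\cdot\vp\Big|\lesssim\Lambda\sqrt{LP}.
\]
The last sum in \eqref{coerc} is $O(\sqrt{\cD P})$. Combining \eqref{coerc},
\eqref{means} and \eqref{mult2}, we find
$\frac{c_5}2P\le\Dt\cM+C(\cD+\Lambda^2L)$. Finally,
$\int\vr|\vV|^2\lesssim\cD+\Lambda^2L$ by \eqref{Vest}.
\end{proof}

\subsection{Estimate of the volume fraction}

On $I_n$, both $\vs$ and $\vc$ are parallel to the vector $\vn$ of the shear
$\vx_n$, and $\vs$ is constant in the direction $\vn$. So $\vs+\vc$ is again a
shear flow. Its flow map from time $t$ to time $t_{n+1}$ is
\[
 \Psi_t(x)=x+\int_t^{t_{n+1}}\big(\vs(t',x)+\vc(t')\big)\,{\rm d}t'.
\]
This map preserves volume. Its derivatives, and those of its inverse, are
bounded independently of $\delta$. Define
\[
 N(t)=\|a(t)\circ\Psi_t^{-1}\|_{-1}.
\]
Then $N\asymp A$ and $N(t_{n+1})=A(t_{n+1})$. In case (G), $N=A$. In case (S),
translation invariance of the norm gives
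\begin{equation}\label{Nstart}
 N(t_n)=\|a(t_n)\circ({\rm id}-s\vx_n)\|_{-1}.
\end{equation}

\begin{lemma}\label{l:N}
In cases {\rm(S)} and {\rm(G)}, $N$ is absolutely continuous on $I_n$, and
$|N'|\lesssim\sqrt\cD+\ep\sqrt L$.
\end{lemma}

\begin{proof}
Write \eqref{aeq} as
\[
 \pt a+\Div\big(a(\vs+\vc)\big)+\Div\big(a(\vw-\vs)\big)
 =g:=h_a-\Div\big(a(\vv-\vc)\big).
\]
Since $|a|\le1$, the bounds \eqref{zest} and \eqref{Vest} give
\[
 \|g\|_{-1}\lesssim\ep A+\ep\|\vv\|_2+\sqrt\cD+\|\vV-\vc\|_2+\|\vz\|_2
 \lesssim\sqrt\cD+\ep\sqrt L.
\]
Test the equation with $\psi\circ\Psi_t$, where $\psi$ is smooth. The function
$a^\sharp=a\circ\Psi_t^{-1}$ then satisfies
\[
 \pt a^\sharp+\Div(a^\sharp\vze)=g^\sharp,\qquad
 \vze=\big((\vw-\vs)\cdot\nabla\Psi_t\big)\circ\Psi_t^{-1},
\]
with $\|\vze\|_{C^5}\lesssim\ep$ and $\|g^\sharp\|_{-1}\lesssim\|g\|_{-1}$. In
particular $\pt a^\sharp\in L^2(I_n;H^{-1})$. By \eqref{C3},
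$|(N^2)'|\lesssim\ep N^2+\|g\|_{-1}N$, and the claim follows.
\end{proof}

\subsection{Proof of Lemma \ref{l:shear}}\label{s:shear}

By density we may assume that $a$ is smooth. For $\vx\in\Xi$, put
$X=\vx\cdot\nabla$, $a_s=a\circ({\rm id}-s\vx)=e^{-sX}a$ and
$\varphi_{\vx}(s)=\|a_s\|_{-1}^2$. As $X$ is skew-adjoint in $L^2$,
\[
 \varphi_{\vx}'''(s)=\int a_s\,[X,[X,[X,K]]]a_s.
\]
Commutation with a smooth vector field does not raise the order of a
pseudodifferential operator. The triple commutator thus has order $-2$, and
$|\varphi_{\vx}'''|\le C(k_0)\|a\|_{-1}^2$ for $|s|\le1$. The first derivatives
at $s=0$ cancel between $\vx$ and $-\vx$. The second derivative is
\[
 \varphi_{\vx}''(0)=2\|Xa\|_{-1}^2+2(X^2a,a)_{-1}.
\]
Let $X_1,X_2$ correspond to $\vn\cos(l\cdot x)$ and $\vn\sin(l\cdot x)$. Then
$X_1^2+X_2^2=(\vn\cdot\nabla)^2$, and by the parallelogram law
\[
 \|X_1a\|_{-1}^2+\|X_2a\|_{-1}^2
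 =\frac12\sum_\pm\|e^{\pm{\rm i}l\cdot x}\,\vn\cdot\nabla a\|_{-1}^2.
\]
Consequently
$\sum_{\vx\in\Xi}\varphi_{\vx}''(0)=2\sum_kq(k)|\hat a(k)|^2$, where
\[
 q(k)=\sum_{(\vn,l)}(\vn\cdot k)^2\big[K(k+l)+K(k-l)-2K(k)\big].
\]
Write $K=K(k)$. Uniformly in $k$ and in large $k_0$, the bracket equals
\[
 -2|l|^2K^2+8(k\cdot l)^2K^3+O(K^3).
\]
Let $\Pi=\sum_{j<j'}k_j^2k_{j'}^2$. The two families in \eqref{pairs} give
\begin{align*}
 \sum_{(\vn,l)}(\vn\cdot k)^2(l\cdot k)^2
 &=2\Pi+\frac23\big(|k|^4-3\Pi\big)=\frac23|k|^4,\\
 \sum_{(\vn,l)}(\vn\cdot k)^2|l|^2&=2|k|^2+\frac43|k|^2=\frac{10}3|k|^2.
\end{align*}
Since $|k|^2K\le1$ and $K\le k_0^{-2}$, it follows that
\[
 q(k)\le\Big(-\frac{20}3+\frac{16}3+\frac C{k_0^2}\Big)|k|^2K^2.
\]
Fix $k_0$ so large that $q(k)\le-|k|^2K^2$. Then $q(k)\le-K(k)/(k_0^2+1)$ for
$k\ne0$. As $\hat a(0)=0$, Taylor's formula gives
\[
 \frac1{48}\sum_{\vx\in\Xi}\varphi_{\vx}(s)
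 \le\Big(1-\frac{s^2}{48(k_0^2+1)}+C(k_0)s^3\Big)\|a\|_{-1}^2.
\]
Choose $s$ small and apply the Cauchy--Schwarz inequality. \qed

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{t:general}]
For $t_n\ge E_0+1$ put
\[
 A_n=A(t_n),\qquad\cE_n=\cE(t_n),\qquad X_n=A_n+\delta^{-3/4}\sqrt{\cE_n}.
\]
These quantities, and $a(t_n)$, depend only on $\vx_0,\dots,\vx_{n-1}$.

\emph{Step 1. An arbitrary step.} In case (G), Lemmas~\ref{l:rem} and
\ref{l:N} give $\Dt L+\frac14\cD\lesssim L$. By Gr\"onwall's inequality there
is $C_\delta\ge1$, depending on $\delta$, such that
\begin{equation}\label{crude}
 \sup_{I_n}L+\int_{I_n}\cD\le C_\delta X_n^2,\qquad X_{n+1}\le C_\delta X_n.
\end{equation}

\emph{Step 2. The energy on a stirring step.} Let $n\notin\cN$, and put
$\bar A=\sup_{I_n}A$ and $\cF=\cE-\eta\cM$. In case (S), Lemmas~\ref{l:rem} and
\ref{l:damp} yield
\[
 \Dt\cF+\frac12\cD+c_4\eta\cE
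 \lesssim\eta\cD+\delta\cE+\eta\delta^2A^2+\eta\delta A\sqrt\cE.
\]
Recall that $\delta\le\eta^2$. For small $\eta$ we deduce that
\[
 \Dt\cF+\frac14\cD+\frac{c_4}2\eta\cE\lesssim\eta\delta^2\bar A^2,\qquad
 \frac12\cE-C\delta^2\bar A^2\le\cF\le2\cE+C\delta^2\bar A^2.
\]
Since $\tau\le1/\delta$ and $\eta\tau\ge s/\eta$, integration gives
\begin{equation}\label{Estep}
 \int_{I_n}(\cD+\eta\cE)\lesssim\cE_n+\eta\delta\bar A^2,\qquad
 \cE_{n+1}\lesssim e^{-c_4s/(4\eta)}\cE_n+\delta^2\bar A^2.
\end{equation}

\emph{Step 3. The volume fraction on a stirring step.} By Lemma~\ref{l:N}, the
Cauchy--Schwarz inequality and \eqref{Estep},
\[
 \sup_{I_n}|N-N(t_n)|
 \lesssim\tau^{1/2}\Big(\int_{I_n}(\cD+\eta\cE)\Big)^{1/2}+\ep\tau\bar A
 \lesssim\delta^{-1/2}\sqrt{\cE_n}+\sqrt\eta\,\bar A.
\]
Here $\delta^{-1/2}\sqrt{\cE_n}\le\delta^{1/4}X_n\le\sqrt\eta X_n$. As
$N\asymp A$, for small $\eta$ we get $\bar A\lesssim X_n$. Hence
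\[
 A_{n+1}\le N(t_n)+C\sqrt\eta X_n,\qquad
 \delta^{-3/4}\sqrt{\cE_{n+1}}\lesssim\sqrt\eta X_n.
\]
By \eqref{Nstart},
\begin{equation}\label{onestep}
 X_{n+1}\le\|a(t_n)\circ({\rm id}-s\vx_n)\|_{-1}+C\sqrt\eta X_n.
\end{equation}

\emph{Step 4. Averaging.} The equality of the total masses of the phase $+$
reads $\int ar_+=-\int\alpha_+(\vr_+-r_+)$. Since
$\|\nabla r_+\|_\infty\le\ep$, it gives $|\int a|\lesssim\sqrt\cE+\ep A$ for
a.e.\ $t\in I_n$. Let $t\downarrow t_n$ and recall that $\cE$ has no upward
jumps. We get $|\int a(t_n)|\lesssim\sqrt\eta X_n$. Now apply
Lemma~\ref{l:shear} to the mean-free part of $a(t_n)$, which is independent of
$\vx_n$. From \eqref{onestep},
\[
 \mathbb E\big[X_{n+1}\,\big|\,\vx_0,\dots,\vx_{n-1}\big]
 \le(1-2c_*+C\sqrt\eta)X_n\le(1-c_*)X_n\qquad(n\notin\cN),
\]
provided that $\eta$ is small. We fix $\eta$ at this point.

\emph{Step 5. Iteration.} Let $\varpi=1-c_*$, and choose $\theta>0$ with
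$(C_\delta/\varpi)^\theta\le\varpi^{-1/2}$. Let $n_1$ be the first index with
$t_{n_1}\ge E_0+1$; then $X_{n_1}\lesssim\delta^{-3/4}$. Step 4, \eqref{crude}
and the assumption on $\cN$ give
\[
 \mathbb EX_n\le C(\delta,E_0,n_0)\,\varpi^{n/2}\qquad(n\ge n_1).
\]
Thus $Z_0=\sum_{n\ge n_1}\varpi^{-n/4}X_n$ has finite expectation, and
$X_n\le Z_0\varpi^{n/4}$. By \eqref{zest}, $\int\vr|\vv|^2\lesssim L$. So
\eqref{crude} implies \eqref{decay} for $t\ge t_{n_1}$, with the absolute
constant $c=|\log\varpi|/(4s)$ and with $Z$ a multiple of $Z_0$. On
$(0,t_{n_1})$ the energy inequality bounds $E$ and $\int D\,{\rm d}t$ in terms
of $E_0$ and $\delta$. Adding a constant to $Z$ therefore covers these times
as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The solutions of Proposition~\ref{p:small} satisfy \eqref{H1} with a fixed $M$,
once $\eta'$ and $\delta$ are small. Take $\eta$ from Theorem~\ref{t:general}.
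Choose $\eta_*$ and $\delta_*\le\eta^2$ so small that, in addition,
$C_1(\eta_*+\delta_*)\le\eta$. Then \eqref{H2} holds with $\cN=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
We have
\[
 \alpha_\pm\Theta(\vr_\pm)-\beta_\pm\Theta(r_\pm)
 =\alpha_\pm\big(\Theta(\vr_\pm)-\Theta(r_\pm)\big)\pm a\,\Theta(r_\pm),
\]
and the first term is $O(\sqrt e)$ pointwise. Together with \eqref{dens} and
\eqref{decay}, this proves the first claim; on the initial interval all these
quantities are bounded in terms of $E_0$.

By Proposition~\ref{p:small}, $\beta$ stays away from $0$ and $1$. So $|a|$ is
bounded below by a positive constant. Let $\operatorname{Per}(t)$ be the
perimeter of $\{\alpha(t)=1\}$, and let $a^\iota$ be the mollification of $a$
at scale $\iota\le1$. Then
\[
 1\lesssim\|a\|_1\le\|a-a^\iota\|_1+\|a^\iota\|_2
 \lesssim\iota\big(\operatorname{Per}(t)+1\big)+\frac{A(t)}\iota.
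\]
For large $t$, take $\iota$ to be a large multiple of $A(t)$. This gives
$\operatorname{Per}(t)\gtrsim1/A(t)$.
\end{proof}

\end{document}
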